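\documentclass[twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{Exact limits on energy extraction from a rotating Buchdahl star via magnetic reconnection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A rotating Buchdahl star (BS) can reach the spin $\beta=9/8$, and a recent numerical study found that magnetic reconnection (MR) around it can be more efficient than around an extremal black hole (BH). Here we solve this model analytically and obtain its sharp limits. For Keplerian plasma, we show that the necessary condition $\beta>1/\sqrt2$ is also sufficient at high magnetization, including capture of one outflow and escape of the other. We find the maximum efficiency at every spin. It exceeds the BH limit $3/2$ if and only if $\beta>\sqrt5/2$, and it reaches $(51+24\sqrt2)/46\simeq1.847$ at $\beta=9/8$. At that spin, negative-energy plasma appears at a magnetization of only $0.108$, against $1/3$ for a BH. By extending Wald's inequality to hot plasma, we prove that these values cannot be surpassed at any location or field orientation, by any flow that is no more tightly bound than the Keplerian disk. Finally, we derive the irreducible mass of the BS under absorption of matter. Repeated MR can remove up to $5.40\%$ of the mass of an extremal BS and no more, well below the earlier estimate of $25\%$ for its extractable rotational energy.
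\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave signals and horizon-scale images \cite{LIGO,EHT} agree well with the predictions for black holes (BHs), but they do not yet exclude every very compact body with a surface. The same objects power the most luminous sources known. It is therefore useful to know exactly how much energy a horizonless body can supply, and under which conditions, in comparison with a BH.

The Buchdahl star (BS) is a natural test case. It saturates the Buchdahl bound \cite{Buchdahl}, so that its surface potential is $\Phi=4/9$ instead of the horizon value $1/2$ \cite{Dadhich}. No exact rotating solution is known, and its exterior is usually modelled by the Kerr metric. The spin may then be as large as $\beta=9/8$. In this model, Shaymatov, Dadhich and Tursunov \cite{SDT} showed that an ergoregion exists for $\beta>1/\sqrt2$. They also estimated, from an approximate area argument, that $25\%$ of the mass of an extremal BS is extractable.

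Rotational energy can be tapped through negative-energy orbits \cite{Penrose}, or electromagnetically through the Blandford--Znajek (BZ) process \cite{BZ}. For a BH the total yield is fixed by Christodoulou's irreducible mass \cite{Christodoulou}. A single mechanical event is restricted by the inequalities of Bardeen, Press and Teukolsky \cite{BPT} and of Wald \cite{Wald}, which demand relativistic ejection speeds.

Magnetic reconnection (MR) supplies such speeds \cite{KA}. Comisso and Asenjo \cite{CA} found that, for Keplerian plasma around an extremal BH, extraction needs a magnetization $\sigma_0>1/3$ and has a limiting efficiency of $3/2$. Later work treated plunging flows and the best field orientation \cite{Chen,Shen}, tori \cite{CR}, and magnetospheric flows \cite{BAEM,Wan1,Wan2}. In particular, Ref.~\cite{Wan2} gives the limiting efficiency and the onset magnetization for cold ejecta in a split-monopole inflow, and Ref.~\cite{YS} classifies the fates of the ejecta. These studies concern BHs. The mechanism was applied to the BS by Eshtursunov and Shaymatov \cite{ES}, whose work is the closest to ours. They noted that $\beta>1/\sqrt2$ is necessary and concluded that $\sigma_0\gg1$ is needed. For selected parameters, they found numerically that a BS with $\beta=9/8$ is more efficient than an extremal BH.

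In this work we replace these findings by necessary and sufficient conditions and by sharp bounds in closed form. The bounds keep the pressure of the ejecta, hold at every magnetization, and extend to non-circular and non-equatorial flows. In Sec.~\ref{sec:metric} we describe the geometry and its circular orbits. In Sec.~\ref{sec:MR} we determine when MR extracts energy. Sec.~\ref{sec:eff} treats the power and the efficiency, Sec.~\ref{sec:total} the total extractable energy, and Sec.~\ref{sec:con} contains our conclusions. We use $G=c=1$ and signature $(-,+,+,+)$, and set $M=1$ unless $M$ is displayed. All our decimal values are evaluations of closed expressions.

\section{The rotating Buchdahl star and its circular orbits}\label{sec:metric}

Following Refs.~\cite{SDT,ES}, we take the exterior metric to be
\begin{align}
ds^2={}&-\frac{\Delta}{\Sigma}\left(dt-\beta\sin^2\theta\,d\phi\right)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2\nonumber\\
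&+\frac{\sin^2\theta}{\Sigma}\left[\beta\,dt-(r^2+\beta^2)d\phi\right]^2 ,\label{metric}
\end{align}
with $\Sigma=r^2+\beta^2\cos^2\theta$ and $\Delta=r^2-2r+\beta^2$. The surface radius $R$ is the larger root of $\Phi(r)\equiv r/(r^2+\beta^2)=4/9$. This equation is solved by
\begin{equation}
R=\frac{9-x^2}{4},\qquad \beta=\frac{x\sqrt R}{2},\qquad 0\le x\le\frac{3}{\sqrt2}.\label{x}
\end{equation}
The spin increases with $x$, and the values $x=1,\,3/2,\,2,\,3/\sqrt2$ give $\beta=1/\sqrt2,\,9\sqrt3/16,\,\sqrt5/2,\,9/8$.

Outside the star we have $r\ge9/8\ge\beta$, so $\Phi$ decreases outward and $\Phi\le4/9$. In terms of $y=2\beta/\sqrt r\le x$, the last inequality reads
\begin{equation}
\Delta\ge\frac r4,\qquad\text{or equivalently}\qquad r\ge\frac{9-y^2}{4},\label{ext}
\end{equation}
with equality on the surface. Values at $r=R$ are understood as limits from outside.

Let $k=\partial_t$ and $g\equiv g_{tt}=2r/\Sigma-1$. The ergoregion is the set $g>0$. We denote by $N$ the four-velocity of the zero angular momentum observer (ZAMO), and by $\omega=-g_{t\phi}/g_{\phi\phi}$ its angular velocity. The lapse $\alpha=-k\cdot N$ satisfies
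\begin{equation}
\frac1{\alpha^2}=1+\frac{1+g}{1-2\Phi(r)}.\label{lapse}
\end{equation}
In the ergoregion $r<2$, so $\Phi>2/(4+\beta^2)>1/3$ and
\begin{equation}
\alpha<1/2.\label{half}
\end{equation}
On the equator of the surface,
\begin{equation}
g_R=\frac{x^2-1}{9-x^2},\qquad \alpha_R^2=\frac{9-x^2}{81-x^2}.\label{gR}
\end{equation}
Since $g\le g_R$ everywhere outside the star, an ergoregion exists exactly for $x>1$, as found in Ref.~\cite{SDT}. We assume $x>1$ from now on.

Corotating Keplerian orbits have energy and angular momentum \cite{BPT}
\begin{equation}
E_K=\frac{r^{3/2}-2r^{1/2}+\beta}{D},\quad
L_K=\frac{r^2-2\beta r^{1/2}+\beta^2}{D},
\end{equation}
where $D^2=r^{3/2}(r^{3/2}-3r^{1/2}+2\beta)$. The bracket in $D^2$ increases for $r>1$ and equals $\sqrt R\,(x-1)(3-x)/4>0$ at $r=R$. Timelike Keplerian orbits therefore exist all the way down to the surface. They have $L_K>0$, because its numerator is $(\beta-\sqrt r)^2+r(r-1)$.

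Both $dE_K/dr$ and $dL_K/dr$ have the sign of the usual stability function
\begin{equation}
S=\frac{r^2-6r+8\beta\sqrt r-3\beta^2}{r}=r-6+4y-\frac34y^2 .
\end{equation}
By Eq.~(\ref{ext}),
\begin{equation}
4r\frac{dS}{dr}=4r-8y+3y^2\ge2(y-2)^2+1>0,
\end{equation}
and $S(R)=(x-\frac32)(\frac52-x)$. Thus for $\beta\ge9\sqrt3/16\simeq0.974$ the stable disk reaches the surface. For smaller spins there is a single innermost stable circular orbit (ISCO) outside the star.

The quantity that will control MR is
\begin{equation}
h=\frac EQ,\qquad Q=\sqrt{E^2+g},\label{h}
\end{equation}
where $E$ is the specific energy of the flow. For Keplerian orbits $Q=\sqrt\Delta/D$, so $h_K=(r^{3/2}-2r^{1/2}+\beta)/\sqrt\Delta$. On the surface,
\begin{equation}
h_R=1-\frac{(x-1)^2}{2},\quad
Q_R^2=\frac{4}{(9-x^2)(3-x)(x-1)},\label{hR}
\end{equation}
and $E_R=h_RQ_R$. Differentiation gives $2\Delta^{3/2}\,dh_K/dr=\sqrt r\,F(r,y)$, where
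\begin{equation}
F(r,y)=r(r-2)+\tfrac14(3r-2)y^2-(r-1)y .
\end{equation}
For $R\le r\le2$ we have $1<y\le3/\sqrt2$. At fixed $y$, the derivative $\partial_rF=2r-2+\frac34y^2-y$ is positive for $r\ge9/8$. Hence Eq.~(\ref{ext}) gives
\begin{equation}
F\ge F\Big(\frac{9-y^2}{4},y\Big)=\frac{y-1}{16}\left[(y-1)(9-2y^2)+2y\right],
\end{equation}
which is positive. So $h_K$ increases strictly from $h_R$ at the surface to $1$ at $r=2$.

Finally, let $E_{\rm in}=\min_{r\ge R}E_K$ be the energy at the inner edge of the stable disk. For $x<3/2$ it is the ISCO energy of a subextremal Kerr metric, which exceeds $1/\sqrt3$ \cite{BPT}. For $x\ge3/2$ it equals $E_R$, and Eq.~(\ref{hR}) gives $h_R>0.37$ and $Q_R^2\ge16/27$. In both cases $E_{\rm in}>1/4$. At $\beta=9/8$ it is as low as $0.353$, which reflects the strong binding of circular orbits in over-extremal Kerr geometries \cite{deFelice,Stuchlik}.

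\section{Magnetic reconnection and the conditions for energy extraction}\label{sec:MR}

In the Comisso--Asenjo mechanism, plasma with four-velocity $U$ expels two outflows along a unit vector $n$ orthogonal to $U$:
\begin{equation}
u_\pm=U\cosh\rho\pm n\sinh\rho,\qquad \sinh^2\rho=\sigma_0 .
\end{equation}
The outflow speed is $V=\tanh\rho$. The energies at infinity per enthalpy are \cite{KA,CA,Chen}
\begin{equation}
\epsilon_\pm=-k\cdot u_\pm-\frac{\tilde p}{u_\pm^t},\label{eps}
\end{equation}
where $\tilde p$ is the ratio of pressure to enthalpy density. We allow $0\le\tilde p\le1/4$. For Keplerian flow and the hot value $\tilde p=1/4$, this is Eq.~(34) of Ref.~\cite{CA}, which is the expression adopted in Ref.~\cite{ES}.

With $\hat\gamma=\alpha u^t$, each energy can be written as $\epsilon=-k\cdot\Pi$, where
\begin{equation}
\Pi=u-\frac{\tilde p}{\hat\gamma}N,\qquad \Pi\cdot\Pi=-1+2\tilde p-\frac{\tilde p^2}{\hat\gamma^2}<0.\label{Pi}
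\end{equation}
The four-momentum per enthalpy $\Pi$ is thus timelike, and it is future directed. Negative energies therefore occur only in the ergoregion, to which we now restrict attention.

Let $E=-k\cdot U>0$, so that $0<h<1$. We decompose $k=EU-Qn_0$, where $n_0$ is a unit vector orthogonal to $U$. We define $\cos\xi=n\cdot n_0$ and label the outflows so that $\cos\xi\ge0$. For circular flow, $n_0$ is the forward azimuthal direction and $\xi$ is the usual orientation angle.

There is also a vector $v$ orthogonal to $U$ such that $s^t=U^t\,v\cdot s$ for every $s$ orthogonal to $U$. It has $|v|<1$, because $\nabla t$ is timelike. Put $T=EU^t$, $v_0=v\cdot n_0$ and $v_n=v\cdot n$. The identity $k^t=1$ gives
\begin{equation}
v_0=h\left(1-1/T\right),\label{v0}
\end{equation}
and Eq.~(\ref{eps}) becomes
\begin{equation}
\frac{\epsilon_\pm}{E\cosh\rho}=1\pm\frac{V\cos\xi}{h}-\frac{\tilde p}{T}\,\frac{1-V^2}{1\pm Vv_n}.\label{master}
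\end{equation}

We begin with Keplerian plasma. Then $v=v_0n_0$, where $v_0$ is the orbital velocity in the ZAMO frame. It is positive because $L_K>0$. Eq.~(\ref{v0}) then gives $T>1$ and $T(1-v_0)=1+(T-1)(1-h)>1$. The magnitude of the last term in Eq.~(\ref{master}) is therefore less than $(1-V)/2$, so that $\epsilon_+>0$ and
\begin{equation}
-\epsilon_-<(Q\cos\xi-E)\sqrt{\sigma_0}.\label{Kbound}
\end{equation}
No magnetization gives $\epsilon_-<0$ if $\cos\xi\le h_K$. In general, $\epsilon_-$ has the sign of $c_2V^2-c_1V+c_0$, where
\begin{gather}
c_2=\tilde p+\frac{Tv_0}{h}\cos^2\xi,\qquad c_1=T\Big(\frac1h+v_0\Big)\cos\xi,\nonumber\\
c_0=T-\tilde p .
\end{gather}
If $\cos\xi>h_K$, this quadratic is positive at $V=0$ and negative at $V=1$, so it has exactly one root in between. Hence \emph{$\epsilon_-<0$ holds if and only if}
\begin{equation}
\cos\xi>h_K(r)\quad\text{and}\quad V>\frac{2c_0}{c_1+\sqrt{c_1^2-4c_0c_2}}.\label{iff}
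\end{equation}
Since $h_K$ is smallest on the surface, the admissible angles are
\begin{equation}
|\xi|<\xi_{\max}=2\arcsin\frac{x-1}{2}.\label{ximax}
\end{equation}

Extraction also requires that the decelerated plasma reach the star and that the accelerated plasma escape. As in Refs.~\cite{Chen,YS}, we let both follow equatorial geodesics, and we consider orientations with $u_+^r\ge0\ge u_-^r$. A geodesic with energy $\mathcal E$ and angular momentum $L$ moves in the region
\begin{equation}
\mathcal E\ge W(r,L)\equiv\omega L+\alpha\sqrt{1+L^2/g_{\phi\phi}}\,,
\end{equation}
and turns only where equality holds. The zeros of $\partial_rW$ are the circular geodesics. The corotating ones have $L=L_K(r)>0$, while the counterrotating ones have $L<0$ and $r>2$. So $\partial_rW$ has a fixed sign on each of the connected sets
\begin{equation}
\{R\le r\le2,\ L\le0\},\qquad\{r\ge R,\ L>L_K(r)\}.
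\end{equation}
On the first set it is positive, because $W(r,0)=\alpha$ increases by Eq.~(\ref{lapse}). On the second it is negative, as is seen for $L\gg r\gg1$.

If $\epsilon_-<0$, then $\mathcal E_-=\alpha\hat\gamma+\omega L_-<\tilde p\,\alpha/\hat\gamma$, which forces $L_-<0$. Then $W$ decreases inward, and the decelerated plasma reaches the surface without turning.

The accelerated plasma starts at $r_0$ with $L_+>L_K(r_0)$. The function $L_K$ may first decrease, but it then increases without bound. It therefore takes the value $L_+$ at exactly one radius $r_1>r_0$. So $W(r,L_+)$ decreases up to $r_1$ and then increases to $1$, since $W=1-1/r+O(r^{-2})$. The plasma escapes if and only if
\begin{equation}
\mathcal E_+=E\sqrt{1+\sigma_0}+Q\cos\xi\sqrt{\sigma_0}\ge1.\label{escape}
\end{equation}
At the surface, with $\xi=0$ and $E_R<1$, this reads
\begin{equation}
\sigma_0\ge\sigma_{\rm esc}=\Big(Q_R-E_R\sqrt{2/R}\Big)^2\Big/g_R^2 .\label{sesc}
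\end{equation}

Whenever $\cos\xi>h_K(r)$, conditions (\ref{iff}) and (\ref{escape}) both hold at large $\sigma_0$. \emph{Complete extraction from Keplerian plasma is therefore possible if and only if $\beta>1/\sqrt2$.} At the lower spins this uses unstable circular orbits, as do Refs.~\cite{CA,ES}. The higher threshold $0.8005$ found for BHs in Ref.~\cite{YS} refers to a different flow, which plunges from the ISCO.

We now ask whether any other flow, position or orientation can do better. Some restriction is needed, since plasma with $E\to0$ reaches negative energy under an arbitrarily weak kick. We assume only that
\begin{equation}
E\ge E_0\quad\text{for a constant }E_0\ge1/4.\label{class}
\end{equation}
The choice $E_0=E_{\rm in}$ includes all Keplerian orbits, all plunges from them, and all geodesic infall from infinity.

In the ergoregion $k$ is spacelike, and every four-velocity can be written as
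\begin{equation}
u=e\cosh\chi-\frac{k}{\sqrt g}\sinh\chi,\qquad -k\cdot u=\sqrt g\sinh\chi,
\end{equation}
where $e$ is a future unit timelike vector orthogonal to $k$. Two four-velocities obey $-u\cdot u'\ge\cosh(\chi-\chi')$, with equality when $e=e'$. Define $\chi_0$ and $\psi$ by
\begin{equation}
\sinh\chi_0=E_0/\sqrt g,\qquad \sinh\psi=\alpha/\sqrt g .
\end{equation}
Applied to the pairs $(U,u_-)$ and $(N,u_-)$, the inequality shows that the decelerated plasma has $\chi\ge\chi_0-\rho$ and $\hat\gamma\ge\cosh(\psi-\chi)$. Thus $-\epsilon_-\le\sqrt g\,\Psi(\chi,\psi)$, where
\begin{equation}
\Psi(\chi,\psi)=-\sinh\chi+\frac{\tilde p\sinh\psi}{\cosh(\psi-\chi)}.
\end{equation}
With $\tau=\tanh(\psi-\chi)$, the derivatives of $\Psi$ are
\begin{align}
\partial_\chi\Psi&=-\left[1-\tilde p\,\tau(\tau+\tanh\chi)\right]\cosh\chi<0,\nonumber\\
\partial_\psi\Psi&=\tilde p\,(1-\tau^2)\cosh\chi\ge0 .\label{dPsi}
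\end{align}
At any given point we therefore have
\begin{equation}
-\epsilon_-\le\sqrt g\,\Psi(\chi_0-\rho,\psi).\label{local}
\end{equation}
Equality holds for circular flow with $E=E_0$ and $\xi=0$, because $U$, $u_-$ and $N$ then share the same $e$. The identity $2\sinh\chi\cosh(\psi-\chi)=\sinh\psi-\sinh(\psi-2\chi)$ shows that $\Psi$ has the sign of
\begin{equation}
\sinh(\psi-2\chi)-(1-2\tilde p)\sinh\psi .\label{sign}
\end{equation}
In particular, $\Psi\ge0$ implies $\psi>2\chi$, and hence $\tau>|\tanh\chi|$.

It remains to optimize the position. A point $(r,\theta)$ has the same $g$ as the equatorial point at radius $\Sigma/r\ge r$. By Eq.~(\ref{lapse}), $\alpha$ is at least as large at the latter point, and so is $\psi$. By Eq.~(\ref{dPsi}) it is therefore enough to consider the equator. There $g=(2-r)/r$, and with a prime denoting $d/dr$,
\begin{equation}
\chi_0'=\frac{\tanh\chi_0}{r(2-r)},\qquad
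\psi'=\Big[\frac1{r(2-r)}+\frac{\alpha'}{\alpha}\Big]\tanh\psi .
\end{equation}
Now $\alpha^2=\Delta/g_{\phi\phi}$, and $g_{\phi\phi}=r^2+\beta^2+2\beta^2/r$ is increasing. With Eq.~(\ref{ext}) this gives
\begin{equation}
\frac{\alpha'}{\alpha}\le\frac{r-1}{\Delta}\le\frac{4(r-1)}{r}\le\frac1{r(2-r)}.
\end{equation}
Also $\alpha<2E_0$ by Eq.~(\ref{half}), so $\tanh\psi\le2\tanh\chi_0$. Together these give $\psi'\le4\chi_0'$. Wherever $\Psi\ge0$, with $\chi=\chi_0-\rho$, we then have
\begin{equation}
\frac{d\Psi}{dr}\le\left[-1+2\tilde p\,\tau^2+4\tilde p(1-\tau^2)\right]\chi_0'\cosh\chi<0 .\label{mono}
\end{equation}
If $\Psi$ is positive at some radius, it thus grows all the way inward to the surface, and so does $\sqrt g$.

We conclude that \emph{every negative-energy outflow in the class (\ref{class}) satisfies}
\begin{equation}
-\epsilon_-\le\mathcal G\equiv\sqrt{g_R}\,\sinh(\rho-\chi_R)+\frac{\tilde p\,\alpha_R}{\cosh(\rho-\chi_R+\psi_R)},\label{G}
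\end{equation}
where $\chi_R$ and $\psi_R$ are the values of $\chi_0$ and $\psi$ on the equator of the surface. The bound is sharp for every $\sigma_0$. By Eq.~(\ref{sign}), negative energy is possible if and only if $\sigma_0>\sigma_{\min}=\sinh^2\rho_{\min}$, where
\begin{equation}
\rho_{\min}=\chi_R-\frac{\psi_R}{2}+\frac12\arcsinh\left[(1-2\tilde p)\sinh\psi_R\right].\label{smin}
\end{equation}
For $E_0=E_{\rm in}$ and $\beta\ge9\sqrt3/16$, the optimal flow is the stable Keplerian disk itself, and $\tanh\chi_R=h_R$.

The same argument gives a benchmark for all Kerr BHs, with $E_0=1/\sqrt3$. Since $\Phi$ decreases with $\beta$, Eq.~(\ref{lapse}) reduces every point of every BH ergoregion to an equatorial point of the extremal BH with the same $g$. There $\tanh\psi=r(r-1)/2$, $\alpha'/\alpha\le1/(r-1)$ and $\tanh\chi_0\ge1/2$. Hence
\begin{equation}
r(2-r)\psi'\le\tfrac12r(3r-r^2-1)\le\tfrac54<4\tanh\chi_0,
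\end{equation}
and Eq.~(\ref{mono}) holds again. The limit $r\to1$ shows that every negative-energy outflow obeys
\begin{equation}
-\epsilon_-^{\rm BH}\le\big(2\sqrt{\sigma_0}-\sqrt{1+\sigma_0}\big)/\sqrt3 .\label{GBH}
\end{equation}
The condition $\sigma_0>1/3$ of Ref.~\cite{CA} is thus necessary for every BH and every flow with $E\ge1/\sqrt3$.

For the extremal BS, $h_R=(6\sqrt2-7)/4$ and $\sinh^2\psi_R=9/119$. For hot plasma, Eq.~(\ref{smin}) gives
\begin{equation}
\sigma_{\min}\simeq0.108,
\end{equation}
less than a third of the BH value. For cold ejecta the threshold speed is $h_R\simeq0.371$, which is below the BH value $1/2$. The larger speed $0.547$ in Ref.~\cite{SDT} follows from inserting $E^2=1/3$, which belongs to the extremal BH and not to the innermost orbit of the star.

Ballistic escape can be the stronger requirement (see Table~\ref{tab}), but the BS keeps an advantage. At $\beta=\sqrt5/2$, both conditions hold for $0.301\le\sigma_0\le1/3$, a range in which Eq.~(\ref{GBH}) rules out extraction from any BH.

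\begin{table*}
\caption{\label{tab}Sharp limits for hot plasma with $E\ge E_{\rm in}$, from Eqs.~(\ref{smin}), (\ref{etaK}) and (\ref{Mirr}). The angle $\xi_{\max}$ of Eq.~(\ref{ximax}) and the escape threshold $\sigma_{\rm esc}$ of Eq.~(\ref{sesc}) refer to Keplerian plasma at the surface. The last row is the extremal BH limit.}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & $R/M$ & $E_{\rm in}$ & $\xi_{\max}$ & $\sigma_{\min}$ & $\sigma_{\rm esc}$ & $\eta_{\max}$ & $1-M_{\rm irr}/M$\\ \hline
BS, $\beta=9\sqrt3/16$ & $27/16$ & $7/9$ & $29.0^\circ$ & 2.29 & 0.052 & $15/14$ & $1.38\%$\\
BS, $\beta=1$ & 1.640 & 0.732 & $32.6^\circ$ & 1.74 & 0.077 & 1.094 & $1.73\%$\\
BS, $\beta=\sqrt5/2$ & $5/4$ & $1/\sqrt5$ & $60^\circ$ & 0.237 & 0.300 & $3/2$ & $4.93\%$\\
BS, $\beta=9/8$ & $9/8$ & 0.353 & $68.2^\circ$ & 0.108 & 0.380 & 1.847 & $5.40\%$\\
BH, $\beta=1$ & 1 & $1/\sqrt3$ & $60^\circ$ & $1/3$ & 0.114 & $3/2$ & $29.3\%$
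\end{tabular}
\end{ruledtabular}
\end{table*}

\section{The maximum power and efficiency of the reconnection mechanism}\label{sec:eff}

The extracted power is estimated as $P_{\rm extr}=-\epsilon_-w_0A_{\rm in}U_{\rm in}$ \cite{CA}. Here $w_0$ is the upstream enthalpy density, $U_{\rm in}$ is the inflow four-velocity, and the inflow area is taken to be $A_{\rm in}=4-R^2$ \cite{ES}. Within this prescription, Eq.~(\ref{G}) gives the maximum power for every $\sigma_0>\sigma_{\min}$:
\begin{equation}
P_{\max}=(4-R^2)\,\mathcal G\,w_0U_{\rm in}.
\end{equation}

For Keplerian plasma, the coefficient in Eq.~(\ref{Kbound}) is
\begin{equation}
Q\cos\xi-E=\sqrt g\,\frac{\cos\xi-h_K}{\sqrt{1-h_K^2}}.\label{coef}
\end{equation}
It decreases outward wherever it is positive, since $g$ decreases and $h_K$ increases. Setting $r=R$ and $\xi=0$, we obtain
\begin{equation}
\frac{P_{\rm extr}}{w_0U_{\rm in}\sqrt{\sigma_0}}<\frac{(4-R^2)(x-1)^{3/2}}{\sqrt{(9-x^2)(3-x)}},
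\end{equation}
and the bound is approached as $\sigma_0\to\infty$. The right-hand side increases with the spin and reaches $1.633$ at $\beta=9/8$. For the extremal BH, $A_{\rm in}=3$ and the corresponding value is $\sqrt3\simeq1.732$. At high magnetization, a BS therefore yields at most $94.3\%$ of the power of an extremal BH with the same mass and plasma parameters.

The comparison with the BZ process in Ref.~\cite{ES} uses the order-of-magnitude estimate $P_{\rm extr}/P_{\rm BZ}=-C\epsilon_-/(\sigma_0\sin^2\xi)$, with
\begin{equation}
C=\frac{A_{\rm in}U_{\rm in}}{\kappa\,\Omega_s^2R^4(1+1.38\,\Omega_s^2-9.2\,\Omega_s^4)},\quad \Omega_s=\frac{\beta}{2R}.
\end{equation}
By Eqs.~(\ref{Kbound}) and (\ref{coef}), this ratio can exceed unity at some radius only if
\begin{equation}
\sigma_0<\frac{C^2(Q_R\cos\xi-E_R)^2}{\sin^4\xi}.
\end{equation}
For the values used there ($\beta=9/8$, $\xi=\pi/12$, $\kappa=0.05$, $U_{\rm in}=0.1$), the limit is about $2.2\times10^4$.

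We turn to the efficiency \cite{CA},
\begin{equation}
\eta=\frac{\epsilon_+}{\epsilon_++\epsilon_-}.
\end{equation}
For cold ejecta, Eq.~(\ref{master}) gives $\eta=(1+V\cos\xi/h)/2$, as in Ref.~\cite{Wan2}. The bound $\eta<(1+1/h)/2$ is then a form of Wald's inequality \cite{Wald}. Pressure lowers the denominator of $\eta$, so hot plasma at finite $\sigma_0$ might exceed this bound. We now show that it does not, provided $T>1/2$. This condition holds throughout the class (\ref{class}), because $T\ge E/\alpha$ and $\alpha<1/2$.

First, the denominator is positive:
\begin{equation}
\frac{\epsilon_++\epsilon_-}{2E\cosh\rho}=1-\frac{\tilde p}{T}\,\frac{1-V^2}{1-V^2v_n^2}>0 .
\end{equation}
The desired bound is therefore equivalent to $Z\equiv(1-h)\epsilon_++(1+h)\epsilon_->0$. By Eq.~(\ref{master}),
\begin{equation}
\frac{Z}{E\cosh\rho}=2(1-V\cos\xi)-\tilde p\sum_\pm\frac{(1\pm h)(1-V^2)}{T(1\mp Vv_n)}.\label{Z}
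\end{equation}
Any two future causal vectors $X$ and $Y$ satisfy $-X\cdot Y\le2(X\cdot u_+)(Y\cdot u_+)$, as one sees in the rest frame of $u_+$. Taking $X=U+n_0$ and $Y=U\pm v$ gives
\begin{equation}
(1-V^2)(1\mp v_0)\le2(1-V\cos\xi)(1\mp Vv_n).
\end{equation}
Moreover, Eq.~(\ref{v0}) and $T>1/2$ give
\begin{equation}
T(1\mp v_0)=T(1\mp h)\pm h>\frac{1\pm h}{2}.
\end{equation}
Each of the two terms of the sum in Eq.~(\ref{Z}) is thus smaller than $4(1-V\cos\xi)$. Since $\tilde p\le1/4$, we have $Z>0$, that is,
\begin{equation}
\eta<\frac12\left(1+\sqrt{1+\frac{g_{tt}}{E^2}}\right).\label{hotWald}
\end{equation}
The bound is approached for $\xi=0$ and $\sigma_0\to\infty$. The proof uses only $g_{tt}>0$, $EU^t>1/2$ and the timelike character of $\nabla t$. It therefore applies in any stationary spacetime where these conditions hold.

For the BS, the supremum of $\eta$ over the class (\ref{class}) follows by putting $g_{tt}=g_R$ and $E=E_0$ in Eq.~(\ref{hotWald}). For Keplerian plasma we use $h_K\ge h_R$ instead. \emph{The supremum over all radii, angles and magnetizations is then}
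\begin{equation}
\eta_{\max}=\frac12+\frac{1}{2-(x-1)^2},\label{etaK}
\end{equation}
where $x^2=\frac92\big(1-\sqrt{1-64\beta^2/81}\big)$. For $\beta\ge9\sqrt3/16$, this is also the supremum over all flows with $E\ge E_{\rm in}$, on or off the equator. By Sec.~\ref{sec:MR}, it is approached by events in which one outflow is captured and the other escapes. It increases with the spin, up to
\begin{equation}
\eta_{\max}(9/8)=\frac{51+24\sqrt2}{46}\simeq1.847 .
\end{equation}

Outside any Kerr BH we have $g_{tt}<1$, and Eq.~(\ref{half}) still holds. So Eq.~(\ref{hotWald}) gives $\eta<3/2$ for all flows with $E\ge1/\sqrt3$, and Ref.~\cite{CA} shows that $3/2$ is approached. The same bound holds for a BS with $\beta<9\sqrt3/16$ and $E\ge E_{\rm in}$, since then $E_{\rm in}>1/\sqrt3$. Eq.~(\ref{etaK}) equals $3/2$ at $x=2$. Hence, for flows with $E\ge E_{\rm in}$, \emph{a BS can be more efficient than every Kerr BH if and only if}
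\begin{equation}
1.118\simeq\frac{\sqrt5}{2}<\beta\le\frac98 .
\end{equation}
An over-extremal spin is thus not sufficient. At $\beta=1$ the BS reaches only $\eta_{\max}\simeq1.094$.

\section{The total energy extractable from the Buchdahl star}\label{sec:total}

The efficiency describes a single event, but each event also spins the star down. To find the total yield we adapt Christodoulou's argument \cite{Christodoulou} to a timelike surface. We assume that the star evolves quasi-statically along the family (\ref{x}), and that its mass $M$ and angular momentum $J=\beta M^2$ change only through the four-momentum of the matter it absorbs.

The role of the horizon generator is played by the Killing vector
\begin{equation}
K=\partial_t+\frac{\Omega_*}{M}\,\partial_\phi,\qquad \Omega_*=\frac{2(x-1)}{(9-x)\sqrt R},
\end{equation}
where $R$ is still measured in units of $M$. From Eq.~(\ref{x}),
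\begin{gather}
1-\beta\Omega_*=\frac{9-x^2}{9-x},\nonumber\\
\beta-(R^2+\beta^2)\Omega_*=\sqrt{\Delta(R)}\,(1-\beta\Omega_*).
\end{gather}
On the surface, the metric (\ref{metric}) then gives
\begin{equation}
K\cdot K=\frac\Delta\Sigma\left[(1-\beta\Omega_*)^2\sin^2\theta-(1-\beta\Omega_*\sin^2\theta)^2\right].
\end{equation}
Since $0<\beta\Omega_*<1$, this is never positive. Thus $K$ is future causal on the whole surface. On the equator it is null, and it is the more slowly rotating of the two azimuthal null directions, namely the one with negative angular momentum.

Absorbed matter has a future causal four-momentum $p$. By Eq.~(\ref{Pi}), this includes the hot ejecta. So $-K\cdot p\ge0$, which means
\begin{equation}
M\,\delta M\ge\Omega_*\,\delta J .\label{first}
\end{equation}
We substitute $\delta J=2\beta M\delta M+M^2\delta\beta$ and note that $1-2\beta\Omega_*=(9+x-2x^2)/(9-x)>0$. Then Eq.~(\ref{first}) becomes $\delta(\ln M-I)\ge0$, where
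\begin{equation}
I=\int_{1/\sqrt2}^{\beta}\frac{\Omega_*\,d\beta}{1-2\beta\Omega_*}
=\int_1^x\frac{(s-1)(9-2s^2)\,ds}{(9-s^2)(9+s-2s^2)}.
\end{equation}
Here we used $d\beta/dx=(9-2x^2)/(8\sqrt R)$. With $x_\pm=(1\pm\sqrt{73})/4$, the last integrand equals
\begin{equation}
\frac{s}{9-s^2}+\frac1{\sqrt{73}}\Big(\frac1{s-x_+}-\frac1{s-x_-}\Big).
\end{equation}
Therefore \emph{no absorption can decrease the quantity} $M_{\rm irr}=Me^{-I}$, which is
\begin{equation}
M_{\rm irr}=M\sqrt{\frac R2}\left[\frac{(x-x_-)(x_+-1)}{(x_+-x)(1-x_-)}\right]^{1/\sqrt{73}}.\label{Mirr}
\end{equation}
For $\beta\le1/\sqrt2$, the vector $k$ itself is causal on the surface, and the statement holds with $M_{\rm irr}=M$. Since $I\ge0$, the final mass is at least the final $M_{\rm irr}$, and hence at least the initial $M_{\rm irr}$. The star can lose no more than $M-M_{\rm irr}$.

MR approaches this bound. Take Keplerian plasma with $r\to R$, $\xi=0$ and $\sigma_0\to\infty$. Then $\Pi_-/\cosh\rho\to U-n_0$. This vector is null and azimuthal. Its energy $E-Q$ is negative, so its angular momentum is negative too, and it is parallel to $K$. Eq.~(\ref{first}) then becomes an equality, with $\delta\beta=(1-2\beta\Omega_*)\delta J/M^2<0$. By Sec.~\ref{sec:MR}, such events, with capture and escape, exist at every $\beta>1/\sqrt2$. The limit is uniform on closed spin intervals above $1/\sqrt2$, and $I\to0$ as $\beta\to1/\sqrt2$. So $M-M_{\rm irr}$ is the exact supremum of the energy that repeated MR can remove.

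For $\beta=9/8$ we have $\sqrt{R/2}=3/4$, and the last factor in Eq.~(\ref{Mirr}) is $1.2614$. Thus
\begin{equation}
M-M_{\rm irr}\simeq0.0540\,M .
\end{equation}
The prefactor $M\sqrt{R/2}$ is exactly the area-based estimate of Ref.~\cite{SDT}, which gives $0.25M$. The additional factor exceeds unity for all $\beta>1/\sqrt2$, so that estimate cannot be reached by MR or by any mechanical Penrose process. Electromagnetic torques on the star, including those at work in the magnetic Penrose process, lie outside our assumption and are not limited by Eq.~(\ref{Mirr}).

\section{Conclusion}\label{sec:con}

We have determined the limits of the Comisso--Asenjo mechanism for a rotating BS. For Keplerian plasma, Eqs.~(\ref{iff}) and (\ref{escape}) are necessary and sufficient for extraction, and they can be met at every spin $\beta>1/\sqrt2$. For general flows with a lower bound on their energy, Eqs.~(\ref{G}), (\ref{smin}) and (\ref{hotWald}) give the most negative energy, the least magnetization and the highest efficiency. All three bounds are sharp.

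These results make the comparison with BHs precise. The efficiency advantage found in Ref.~\cite{ES} can be as large as $1.847$ against $3/2$, but it is confined to $\sqrt5/2<\beta\le9/8$. High magnetization is not required, since negative energies appear at $\sigma_0\simeq0.108$ for the extremal BS. On the other hand, its power at high magnetization stays slightly below that of an extremal BH, and MR can remove only $5.40\%$ of its mass, compared with the BH limit of $29.3\%$.

Our statements are exact within the model of Ref.~\cite{ES}, which has a Kerr exterior, an absorbing surface and a local description of MR, supplemented by geodesic motion of the ejecta and quasi-static spin-down. We have not addressed the interior of the star, or the instability to which horizonless ergoregions are prone \cite{Friedman}. The local bounds (\ref{local}) and (\ref{hotWald}) do not rely on the Kerr form of the metric, and they will carry over to a more accurate exterior solution.

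\end{document}
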